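\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\theoremstyle{definition}
\newtheorem{para}{}[section]
\newtheorem{definition}[para]{Definition}
\newtheorem{lemma}[para]{Lemma}
\newtheorem{proposition}[para]{Proposition}
\newtheorem{theorem}[para]{Theorem}
\newtheorem{corollary}[para]{Corollary}

\newcommand{\RQ}{\mathbf{RQ}}
\newcommand{\QR}{\mathbf{QR}}
\newcommand{\HRQ}{\mathbf{HRQ}}
\newcommand{\tr}{\mathsf{t}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\up}{{\uparrow}}
\newcommand{\val}[1]{\lVert #1\rVert}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Cs}{\mathsf{C}}
\newcommand{\Ps}{\mathsf{P}}

\title{Quantified relevant logic over\\ complete De Morgan monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We settle the completeness problem for the first-order relevant logics $\RQ$ and $\QR$ over complete De Morgan monoids, with the quantifiers read as meets and joins over a constant domain. The logic $\RQ$, which has the confinement axiom, is strongly complete for the algebras that satisfy the infinite distributive law. Hence Heyting implication is conservative over $\RQ$, a result that Goldblatt had obtained in the presence of strong identity axioms. The logic $\QR$, which lacks confinement, is incomplete for the class of all complete De Morgan monoids and cannot be repaired: validity over this class is $\Sigma^1_1$-hard.
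\end{abstract}

\section{Introduction}

This article concerns the most direct algebraic semantics for first-order relevant logic. Formulas take their values in a complete De Morgan monoid, there is a single domain $D$, and the quantifiers are evaluated by
$$\val{\forall x\,\varphi(x)}=\bigwedge_{d\in D}\val{\varphi(d)},\qquad \val{\exists x\,\varphi(x)}=\bigvee_{d\in D}\val{\varphi(d)}.$$
The standard calculus $\RQ$ contains the \emph{confinement} axiom $\forall x(\varphi\vee\psi)\to(\forall x\,\varphi)\vee\psi$, for $x$ not free in $\psi$, whose algebraic counterpart is the infinite distributive law. Dropping this axiom gives the calculus $\QR$, which is sound for all complete De Morgan monoids. We determine whether either calculus is complete.

\medskip
The first result, proved in Section~\ref{sec:complete}, is that $\RQ$ is strongly complete for the complete De Morgan monoids that satisfy the infinite distributive law. We complete the Lindenbaum algebra using only those filters that are closed under quantification over all but finitely many variables. As a corollary, intuitionistic (Heyting) implication can be added to $\RQ$ conservatively.

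\medskip
The second result, proved in Sections~\ref{sec:descent} and~\ref{sec:hard}, is that the sentences valid in all complete De Morgan monoids form a $\Sigma^1_1$-hard set. So neither $\QR$ nor any other effective calculus axiomatizes them, even with the help of an $\omega$-rule. We give five axioms under which a failure of distributivity for one family of elements forces a failure for a family of strictly smaller cardinality. Such a descent has to stop. Conversely, every well-founded pattern of descent occurs in some complete De Morgan monoid.

\medskip
The problem has its origin in the 1974 completeness theorem of Meyer, Dunn and Leblanc~\cite{mdl} for $\RQ$, whose algebras need only contain the meets and joins required to evaluate formulas. In intuitionistic logic one passes from such algebras to complete ones by the MacNeille completion~\cite{rs}. That step is unavailable here, since a distributive lattice may have no distributive completion preserving its meets and joins~\cite{crawley}. Ono studied the resulting problem of \emph{algebraic completeness} for substructural predicate logics~\cite{ono95}, and obtained positive results by means of ideal completions~\cite{ono12}. These completions are not self-dual, so they need not carry a De Morgan negation. Nor can one use the complete algebras of Routley--Meyer frames: Fine~\cite{fine89} proved $\RQ$ incomplete for their constant-domain models. The relational semantics of Fine~\cite{fine88} and of Mares and Goldblatt~\cite{mg} recover completeness by changing the clause for $\forall$.

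\medskip
The closest earlier result is due to Goldblatt~\cite{gold09}; see also Chapter~6 of~\cite{gold11}. He proved that Heyting implication is conservative over a range of first-order relevant logics with strong identity axioms. For logics without identity he reduced the question to the conservativity of those axioms, on which he obtained partial results. We know of no earlier solution for $\RQ$ itself, and of no earlier answer to the completeness question for $\QR$.

\paragraph{Outline.} Section~\ref{sec:prelim} recalls the algebras, the calculi and the semantics. Section~\ref{sec:complete} treats $\RQ$. Section~\ref{sec:descent} develops the algebra behind the negative result, and Section~\ref{sec:hard} draws the logical consequences. The last two sections do not depend on Section~\ref{sec:complete}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

\begin{para}
We work in ZFC, and write connectives and the corresponding algebraic operations with the same symbols. Negation and the quantifiers bind most tightly, followed by $\circ$, then $\wedge$ and $\vee$, and finally $\to$. A \emph{filter} of a lattice is a nonempty, possibly improper, upward closed subset that is closed under $\wedge$. We write $\up a$ and $\up S$ for the upward closures of an element and of a set.
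\end{para}

\subsection{De Morgan monoids}

\begin{definition}
A \emph{De Morgan monoid} is an algebra $(A,\wedge,\vee,\circ,\neg,\tr)$ in which $(A,\wedge,\vee)$ is a distributive lattice, $(A,\circ,\tr)$ is a commutative monoid, $\neg\neg a=a$, $a\le a\circ a$, and
\begin{equation}\label{eq:rot}
a\circ b\le\neg e\quad\text{if and only if}\quad a\circ e\le\neg b.
\end{equation}
It is \emph{complete} if its lattice is complete. We call it \emph{Heyting} if it is complete and satisfies $a\wedge\bigvee_i b_i=\bigvee_i(a\wedge b_i)$ for all families $(b_i)$.
\end{definition}

\begin{para}
De Morgan monoids form a variety, and they algebraize the propositional relevant logic $\mathbf R$ with the constant $\tr$. This is due to Dunn; see \S28.2 of~\cite{ab}. We use the following facts without comment. The map $\neg$ reverses the order, and so exchanges meets and joins. With $a\to b:=\neg(a\circ\neg b)$, we have $a\circ b\le e$ exactly when $a\le b\to e$. Hence $\circ$ preserves all existing joins in each argument, and $\tr\le a\to b$ exactly when $a\le b$. Finally, $a\wedge b\le(a\wedge b)\circ(a\wedge b)\le a\circ b$.
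\end{para}

\subsection{The calculi}

\begin{para}
We use first-order languages of any size, without identity and with countably many variables. The primitive logical symbols are $\wedge,\to,\neg,\tr,\forall$. The symbols $\vee$ and $\exists$ are defined by duality, and $\varphi\circ\psi$ abbreviates $\neg(\varphi\to\neg\psi)$. Substitution avoids capture by renaming bound variables.
\end{para}

\begin{definition}
The axioms of $\QR$ are the substitution instances of theorems of $\mathbf R$, together with
$$\forall x\,\varphi\to\varphi[\tau/x]\qquad\text{and}\qquad\forall x(\psi\to\varphi)\to(\psi\to\forall x\,\varphi),$$
where $\tau$ is a term and $x$ is not free in $\psi$. Its rules are modus ponens, adjunction (from $\varphi$ and $\psi$ infer $\varphi\wedge\psi$) and generalization. The calculus $\RQ$ has in addition the confinement axiom. For a set $\Gamma$ of sentences, $\Gamma\vdash_{\RQ}\varphi$ means that $\varphi$ is derivable in $\RQ$ with the members of $\Gamma$ as extra axioms.
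\end{definition}

\subsection{The semantics}

\begin{definition}
A \emph{structure} consists of a complete De Morgan monoid $A$, a nonempty domain $D$, a function $D^k\to D$ for each $k$-ary function symbol, and a function $D^k\to A$ for each $k$-ary predicate symbol. The value $\val\varphi_\sigma\in A$ under an assignment $\sigma$ is computed with the operations of $A$ and the clause
$$\val{\forall x\,\varphi}_\sigma=\bigwedge_{d\in D}\val\varphi_{\sigma[x\mapsto d]}.$$
A formula $\varphi$ \emph{holds} in the structure if $\tr\le\val\varphi_\sigma$ for all $\sigma$. We write $\Gamma\vDash\varphi$ if $\varphi$ holds in every structure in which all members of $\Gamma$ hold, and call $\varphi$ \emph{valid} if $\emptyset\vDash\varphi$. We write $\Gamma\vDash_H\varphi$ for the same relation restricted to structures whose algebra is Heyting.
\end{definition}

\begin{para}\label{par:sound}
The usual induction on derivations shows that $\QR$ is sound for $\vDash$ and that $\RQ$ is sound for $\vDash_H$. The second quantifier axiom holds because $a\to(-)$ preserves meets. Confinement holds in the Heyting case because $\neg$ turns the infinite distributive law into its dual.
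\end{para}

\section{$\RQ$ is complete}\label{sec:complete}

\begin{para}
Fix a set $\Gamma$ of sentences, and let $A$ be the Lindenbaum algebra of all formulas modulo $\Gamma\vdash_{\RQ}$. This is a De Morgan monoid in which $[\varphi]\le[\psi]$ means $\Gamma\vdash_{\RQ}\varphi\to\psi$, and $\tr\le[\varphi]$ means $\Gamma\vdash_{\RQ}\varphi$. We shall embed $A$ into a Heyting De Morgan monoid in a way that turns quantifiers into meets.

The completion is a phase space~\cite{girard} made of filters, and is a $\Delta_1$-completion in the sense of~\cite{gjp}. Securing distributivity through a second residuated operation is a method from the theory of distributive residuated frames~\cite{gj}. Filters closed under quantification over fresh variables occur in nominal semantics~\cite{gabbay}. What we need in addition is that confinement makes these devices compatible.
\end{para}

\subsection{Finitely supported filters}

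\begin{lemma}\label{lem:quant}
For each variable $y$, the equation $\forall y[\varphi]=[\forall y\,\varphi]$ defines an order-preserving operation on $A$. If $y$ is not free in $\varphi$, then $\forall y[\varphi]=[\varphi]$. Moreover,
\begin{align*}
\forall y\,a\wedge\forall y\,b&\le\forall y(a\wedge b),\\
\forall y\,a\circ\forall y\,b&\le\forall y(a\circ b),\\
\forall y(a\vee\neg b)&\le\forall y\,a\vee\neg\forall y\,b.
\end{align*}
\begin{proof}
The quantifier axioms and generalization give $[\forall y\,\varphi]\le[\varphi]$, and show that $[\psi]\le[\varphi]$ implies $[\psi]\le[\forall y\,\varphi]$ when $y$ is not free in $\psi$. Everything but the last inequality follows at once. For the last, $\neg b\le\neg\forall y\,b$ gives $\forall y(a\vee\neg b)\le\forall y(a\vee\neg\forall y\,b)$, and confinement applies to the right-hand side.
\end{proof}
\end{lemma}

\begin{definition}
A filter $F$ of $A$ is \emph{closed under $y$} if $a\in F$ implies $\forall y\,a\in F$. It is \emph{finitely supported} if it is closed under all but finitely many variables. Let $W$ be the set of finitely supported filters. For $F,G\in W$ put
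\begin{align*}
F\cdot G&=\up\{a\circ b: a\in F,\ b\in G\},\\
F\sqcap G&=\up\{a\wedge b: a\in F,\ b\in G\},\\
F\rhd G&=\{e\in A: d\le e\vee\neg b\text{ for some }b\in F\text{ and }d\in G\}.
\end{align*}
Write $F\perp G$ if there are $a\in F$ and $b\in G$ with $a\le\neg b$.
\end{definition}

\begin{lemma}\label{lem:filters}
The set $W$ contains all principal filters and is closed under these three operations. For $F,G,H\in W$ we have
\begin{equation}\label{eq:shift}
(F\sqcap G)\perp H\quad\text{if and only if}\quad F\perp(G\rhd H).
\end{equation}
\begin{proof}
The filter $\up[\varphi]$ is closed under every variable not free in $\varphi$. The sets $F\cdot G$ and $F\sqcap G$ are filters, since $\circ$ and $\wedge$ are monotone. By Lemma~\ref{lem:quant} they are closed under $y$ whenever $F$ and $G$ are.

The set $F\rhd G$ is upward closed and contains $G$. If $d\le e\vee\neg b$ and $d'\le e'\vee\neg b'$, then distributivity gives $d\wedge d'\le(e\wedge e')\vee\neg(b\wedge b')$. So $F\rhd G$ is a filter. If $d\le e\vee\neg b$, then the last inequality of Lemma~\ref{lem:quant} gives
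$$\forall y\,d\le\forall y\,e\vee\neg\forall y\,b.$$
So $F\rhd G$ is also closed under $y$ whenever $F$ and $G$ are.

The left side of \eqref{eq:shift} says that $a\wedge b\le\neg d$ for some $a\in F$, $b\in G$ and $d\in H$. This inequality is equivalent to $d\le\neg a\vee\neg b$. The left side therefore says that $\neg a\in G\rhd H$ for some $a\in F$, which is the right side.
\end{proof}
\end{lemma}

\subsection{The completion}

\begin{para}
The triple $(W,\cdot,\up\tr)$ is a commutative monoid, and $F\perp G$ holds exactly when $\neg\tr\in F\cdot G$. Thus $W$ is a phase space with pole $\{F:\neg\tr\in F\}$. For $U\subseteq W$ let $U^\perp=\{F: F\perp G\text{ for all }G\in U\}$, and let $L$ be the set of all sets of this form. By the basic properties of phase spaces~\cite{girard}, $L$ is a complete lattice whose meets are intersections, and the operations
$$\neg U=U^\perp,\qquad U\circ V=\{F\cdot G:F\in U,\ G\in V\}^{\perp\perp},\qquad\tr=\{\up\tr\}^{\perp\perp}$$
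satisfy every axiom of De Morgan monoids except perhaps distributivity and $U\le U\circ U$. Note that each $U\in L$ is closed under passing to larger filters in $W$.
\end{para}

\begin{proposition}\label{prop:L}
The algebra $L$ is a Heyting De Morgan monoid.
\begin{proof}
Since $a\wedge b\le a\circ b$ in $A$, every $F\in W$ satisfies $F\cdot F\subseteq F$. If $F\in U$, then $F\cdot F\in U\circ U$, and hence $F\in U\circ U$. This proves $U\le U\circ U$.

For $V,Z\in L$ define
$$V\Rightarrow Z=\{F\in W: F\sqcap G\in Z\text{ for all }G\in V\}.$$
Since $Z=Z^{\perp\perp}$, the equivalence \eqref{eq:shift} gives
$$V\Rightarrow Z=\{G\rhd H:G\in V,\ H\in Z^\perp\}^\perp\in L.$$
We claim that, for $U\in L$, we have $U\cap V\subseteq Z$ exactly when $U\subseteq V\Rightarrow Z$. If $F\in U$ and $G\in V$, then $F\sqcap G$ contains both filters and so lies in $U\cap V$. This gives one direction. The other follows from $F\sqcap F=F$. Thus $(-)\cap V$ has a right adjoint and preserves all joins. In particular, $L$ is distributive.
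\end{proof}
\end{proposition}

\begin{proposition}\label{prop:embed}
The map $\eta(a)=\{F\in W:a\in F\}$ is an embedding of De Morgan monoids $A\to L$, and
$$\eta[\forall x\,\varphi]=\bigcap_{\tau\text{ a term}}\eta[\varphi[\tau/x]].$$
\begin{proof}
We have $\eta(a)=\{\up\neg a\}^\perp\in L$. The least member of $\eta(a)$ under inclusion is $\up a$. It follows that $\eta$ is an order embedding, that $\eta(a)^\perp=\{\up a\}^\perp=\eta(\neg a)$, and that $\eta(a)=\{\up a\}^{\perp\perp}$. So $\eta$ preserves $\neg$ and $\tr$. The least product of a member of $\eta(a)$ and a member of $\eta(b)$ is $\up(a\circ b)$, so $\eta$ preserves $\circ$. It clearly preserves $\wedge$, and hence $\vee$.

In the displayed equation, $\subseteq$ follows from the instantiation axiom. Suppose that $F$ belongs to the right-hand side. Choose a variable $y$ that does not occur in $\forall x\,\varphi$ and under which $F$ is closed. Then $[\varphi[y/x]]\in F$, and so $[\forall x\,\varphi]=\forall y[\varphi[y/x]]\in F$.
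\end{proof}
\end{proposition}

\begin{theorem}\label{thm:complete}
For every set $\Gamma$ of sentences and every formula $\varphi$, we have $\Gamma\vdash_{\RQ}\varphi$ if and only if $\Gamma\vDash_H\varphi$.
\begin{proof}
Soundness was noted in~\ref{par:sound}. For the converse, take the structure over $L$ whose domain is the set of terms. Function symbols act syntactically, and a predicate symbol $P$ sends $(\tau_1,\dots,\tau_k)$ to $\eta[P\tau_1\dots\tau_k]$. An assignment $\sigma$ is now a substitution, and induction on $\psi$ gives
$$\val\psi_\sigma=\eta[\psi\sigma].$$
The steps for the connectives and for $\forall$ are the two parts of Proposition~\ref{prop:embed}. Every member of $\Gamma$ therefore holds. If $\Gamma\vDash_H\varphi$, then $\varphi$ holds too, by Proposition~\ref{prop:L}. Taking $\sigma$ to be the identity gives $\eta(\tr)\le\eta[\varphi]$, that is, $\Gamma\vdash_{\RQ}\varphi$.
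\end{proof}
\end{theorem}

\subsection{Heyting implication}

\begin{para}
The logic $\HRQ$ extends $\RQ$ by a binary connective $\Rightarrow$. The axioms and rules of $\RQ$ apply to all formulas of the larger language, and two further rules allow one to pass from $\varphi\wedge\psi\to\chi$ to $\varphi\to(\psi\Rightarrow\chi)$ and back.
\end{para}

\begin{corollary}
If $\Gamma$ and $\varphi$ do not contain $\Rightarrow$, then $\Gamma\vdash_{\HRQ}\varphi$ implies $\Gamma\vdash_{\RQ}\varphi$.
\begin{proof}
In a Heyting De Morgan monoid, interpret $\Rightarrow$ by the residual of $\wedge$. Both new rules are then sound, so $\Gamma\vDash_H\varphi$. Apply Theorem~\ref{thm:complete}.
\end{proof}
\end{corollary}

\begin{para}
The law $a\le a\circ a$ was used only to establish the same law in $L$. The theorem and its corollary therefore hold also for the contraction-free logic $\mathbf{RWQ}$, with that law omitted from the algebras. We do not treat the weaker relevant logics in which $\circ$ fails to be commutative or associative.
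\end{para}

\section{Descent systems}\label{sec:descent}

\begin{para}
We now drop the infinite distributive law. Throughout this section $\prec$ is a binary relation on $\N$. Its \emph{well-founded part} $I$ consists of the numbers that start no infinite sequence $n\succ n_1\succ n_2\succ\cdots$. Each $n\in I$ has a countable rank $\rho(n)=\sup\{\rho(m)+1:m\prec n\}$.
\end{para}

\begin{definition}\label{def:system}
A \emph{$\prec$-system} with index set $D$ in a complete De Morgan monoid consists of elements $c_n$ and $p_{n,x}$, for $n\in\N$ and $x\in D$, such that
\begin{align*}
\text{(S1)}&\quad c_n\wedge p_{n,x}\le\neg c_n,\\
\text{(S2)}&\quad c_n\circ p_{n,x}\le p_{n,x}\vee\neg c_n,
\intertext{and, whenever $m\prec n$,}
\text{(S3)}&\quad c_m\circ p_{n,x}\le p_{m,x}\vee\neg c_m,\\
\text{(S4)}&\quad c_m\circ c_n\le c_m\vee\neg c_m,\\
\text{(S5)}&\quad p_{n,x}\le c_m\circ c_m.
\end{align*}
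For $X\subseteq D$ put $s_n(X)=\bigvee_{x\in X}p_{n,x}$. We call $X$ \emph{$n$-small} if $c_n\wedge s_n(X)\le\neg c_n$. We call $n$ \emph{defective} if $D$ is not $n$-small.
\end{definition}

\begin{para}
Subsets of $n$-small sets are $n$-small, and by (S1) all finite sets are $n$-small. In a Heyting De Morgan monoid (S1) would exclude defects altogether. We show that in general defects can occur only in $I$, and then construct a system in which every member of $I$ is defective.
\end{para}

\subsection{Defects are well-founded}

\begin{lemma}\label{lem:transfer}
If $m\prec n$ and $Y$ is $m$-small, then $p_{n,x}\le\neg c_n\vee\neg s_n(Y)$ for all $x\in D$.
\begin{proof}
Put $z=c_n\wedge s_n(Y)$. Taking joins in (S3) gives $c_m\circ s_n(Y)\le s_m(Y)\vee\neg c_m$. Together with (S4), this gives
$$c_m\circ z\le(c_m\vee\neg c_m)\wedge(s_m(Y)\vee\neg c_m)=(c_m\wedge s_m(Y))\vee\neg c_m=\neg c_m.$$
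By \eqref{eq:rot} we get $c_m\circ c_m\le\neg z$, and (S5) finishes the proof.
\end{proof}
\end{lemma}

\begin{para}
The next proof begins with a transfinite, self-dual form of the interleaving argument behind the insertion theorem of Kat\v etov~\cite{katetov} and Tong~\cite{tong}.
\end{para}

\begin{lemma}\label{lem:insertion}
Let $X\subseteq D$ be infinite. Suppose that $p_{n,x}\le\neg c_n\vee\neg s_n(Y)$ for all $x\in X$ and all $Y\subseteq X$ with $|Y|<|X|$. Then $X$ is $n$-small.
\begin{proof}
We omit the subscript $n$ and write $s$ for $s(X)$. Enumerate $X$ as $(x_\alpha)_{\alpha<|X|}$, and put
$$Y_\alpha=\{x_\beta:\beta\le\alpha\},\qquad r_\alpha=p_{x_\alpha}\wedge\neg s(Y_\alpha),\qquad r=\bigvee_\alpha r_\alpha.$$
Since $|Y_\alpha|<|X|$, the hypothesis and finite distributivity give $p_{x_\alpha}\le\neg c\vee r_\alpha$. Hence $s\le\neg c\vee r$, or equivalently $c\wedge\neg r\le\neg s$.

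For $\beta\le\alpha$ we have $r_\alpha\le\neg s(Y_\alpha)\le\neg p_{x_\beta}\le\neg r_\beta$, and therefore also $r_\beta\le\neg r_\alpha$. Thus $r_\alpha\le\neg r_\beta$ for all $\alpha$ and $\beta$, which means $r\le\neg r$. It follows that
\begin{equation}\label{eq:ins}
c\wedge s\le\neg c\vee(c\wedge r)\le\neg c\vee(c\wedge\neg r)\le\neg c\vee\neg s.
\end{equation}
Taking joins in (S2) gives $c\circ s\le s\vee\neg c=\neg(c\wedge\neg s)$. By \eqref{eq:rot}, $s\circ(c\wedge\neg s)\le\neg c$, so $s\wedge c\wedge\neg s\le\neg c$. Combining this with \eqref{eq:ins}, we obtain
$$c\wedge s\le\neg c\vee(c\wedge s\wedge\neg s)\le\neg c.\qedhere$$
\end{proof}
\end{lemma}

\begin{proposition}\label{prop:wf}
If $n$ is defective in a $\prec$-system, then $n\in I$ and $|D|\ge\aleph_{\rho(n)}$.
\begin{proof}
For defective $n$, let $\mu(n)$ be the least cardinality of a set that is not $n$-small. This cardinal is infinite. Choose such a set $X$ of size $\mu(n)$, and let $m\prec n$. If every set of size less than $\mu(n)$ were $m$-small, then Lemmas~\ref{lem:transfer} and~\ref{lem:insertion} would make $X$ $n$-small. So $m$ is defective and $\mu(m)<\mu(n)$. There is no infinite descending sequence of cardinals, whence $n\in I$. Induction on the rank gives $\mu(n)\ge\aleph_{\rho(n)}$.
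\end{proof}
\end{proposition}

\subsection{The grid lattice}

\begin{para}
For the converse, let $D$ be the cardinal $\aleph_{\omega_1}$, regarded as a set of ordinals. For $n\in I$ put $\lambda_n=\aleph_{\rho(n)}$ and $\kappa_n=\aleph_{\rho(n)+1}$. Then
$$\lambda_n<\kappa_n\le|D|,\qquad\text{and}\qquad\kappa_m\le\lambda_n\text{ whenever }m\prec n.$$
\end{para}

\begin{definition}
The set $K$ consists of two points $o$ and $w$ and, for each $n\in I$, the following distinct \emph{points of level $n$}:
$$g_n,\qquad l_{n,x},\qquad u_{n,x},\qquad v_{n,x,y}\qquad(x,y\in D).$$
The involution $*$ of $K$ fixes $o$, $w$ and each $g_n$. It exchanges $l_{n,x}$ with $u_{n,x}$, and $v_{n,x,y}$ with $v_{n,y,x}$. For $S\subseteq K$ put $\neg S=\{z:z^*\notin S\}$.

We call $S$ \emph{open} if, at every level $n$,
\begin{itemize}
\item[(O1)] $g_n\in S$ implies $u_{n,y}\in S$ for all but fewer than $\kappa_n$ indices $y$;
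\item[(O2)] $l_{n,x}\in S$ implies $v_{n,x,y}\in S$ for all but fewer than $\lambda_n$ indices $y$.
\end{itemize}
We call $S$ \emph{closed} if $\neg S$ is open. Explicitly, this means:
\begin{itemize}
\item[(C1)] if $l_{n,x}\in S$ for at least $\kappa_n$ indices $x$, then $g_n\in S$;
\item[(C2)] if $v_{n,x,y}\in S$ for at least $\lambda_n$ indices $x$, then $u_{n,y}\in S$.
\end{itemize}
Let $M$ be the family of sets that are both open and closed. (The two notions refer to two different topologies on $K$.)
\end{definition}

\begin{lemma}\label{lem:lattice}
The family $M$ is a sublattice of the power set of $K$ on which $\neg$ is an order-reversing involution. It is a complete lattice, with $\bigvee_i a_i=\cl\bigcup_i a_i$, where $\cl S$ is obtained from $S$ by adding the points required by (C1) and (C2).
\begin{proof}
Open sets are preserved by arbitrary unions and finite intersections. The operation $\neg$ is an order-reversing involution of the power set that exchanges open and closed sets. This proves the first claim.

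No points $l_{n,x}$ or $v_{n,x,y}$ are added in forming $\cl S$, so $\cl S$ is the least closed superset of $S$. It remains to show that $\cl S$ is open when $S$ is. Only (O1) for a newly added point $g_n$ needs checking. In that case we can choose a set $X$ of size $\lambda_n$ with $l_{n,x}\in S$ for all $x\in X$. By (O2), each $x\in X$ has fewer than $\lambda_n$ exceptional indices $y$. So all but at most $\lambda_n$ indices $y$ satisfy $v_{n,x,y}\in S$ for every $x\in X$. For these $y$ we have $u_{n,y}\in\cl S$. Since $\lambda_n<\kappa_n$, condition (O1) holds.
\end{proof}
\end{lemma}

\begin{para}
For $n\in I$ and $x\in D$, the sets
$$\Cs_n=\{g_n\}\cup\{u_{n,y}:y\in D\},\qquad\Ps_{n,x}=\{l_{n,x}\}\cup\{v_{n,x,y}:y\in D\}$$
belong to $M$. For fixed $n$ they partition the points of level $n$. From the definition of $\neg$ we read off
\begin{equation}\label{eq:negs}
\Cs_n\cap\neg\Cs_n=\Cs_n\setminus\{g_n\},\qquad\Cs_n\cap\neg\Ps_{n,x}=\Cs_n\setminus\{u_{n,x}\}.
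\end{equation}
\end{para}

\subsection{Fusion on the grid lattice}

\begin{para}
We obtain $\circ$ from a symmetric ternary relation on $K$. The point $o$ provides the identity. The point $w$ secures associativity, much as a flexible atom does in a relation algebra.
\end{para}

\begin{definition}\label{def:T}
Call a triple $(z,z',z'')$ \emph{bad} if, for some $m,n\in I$ with $m=n$ or $m\prec n$, the point $z$ has level $n$, both $z'$ and $z''$ lie in $\Cs_m$, and neither of the following holds:
\begin{itemize}
\item[(a)] $z\in\Ps_{n,x}$ and $z'=z''=u_{m,x}$ for some $x$;
\item[(b)] $z\in\Cs_n$ and $z'=z''=g_m$, with $z=g_n$ in the case $m=n$.
\end{itemize}
Define $T\subseteq K^3$ as follows. A triple containing $o$ is in $T$ if it is a permutation of some $(o,z,z^*)$. A triple not containing $o$ is in $T$ if none of its permutations is bad.

For $a,b,e\in M$, call $(a,b,e)$ \emph{null} if $a\times b\times e$ is disjoint from $T$.
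\end{definition}

\begin{para}\label{par:T}
Nullity is invariant under permutations and is inherited by smaller sets. A triple without $o$ belongs to $T$ if it contains $w$, or if no two of its entries lie in the same $\Cs_m$. The triples described in (a) and (b) also belong to $T$. Indeed, each of them either is $(g_n,g_n,g_n)$ or has its last two entries as the only pair in a common $\Cs_m$.
\end{para}

\begin{lemma}\label{lem:null}
If $(a_i,b,e)$ is null for every $i$, then $(\bigvee_i a_i,b,e)$ is null.
\begin{proof}
Let $S=\bigcup_i a_i$, so that $S\times b\times e$ is disjoint from $T$. Suppose that $(z,z',z'')\in T$, where $z\in\cl S\setminus S$, $z'\in b$ and $z''\in e$. Then $z\in\Cs_n$ for some $n$, and there are points $z_x\in S\cap\Ps_{n,x}$ for all $x$ in a set $X$, as follows:
\begin{itemize}
\item if $z=g_n$, then $z_x=l_{n,x}$ and $|X|\ge\kappa_n$;
\item if $z=u_{n,y}$, then $z_x=v_{n,x,y}$ and $|X|\ge\lambda_n$.
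\end{itemize}
We reach a contradiction by finding a member of $T$ in $\{z_x\}\times b\times e$ for some $x\in X$.

First suppose that $z'$ or $z''$ is $o$, say $z'=o$. Then $z^*=z''\in e$. Apply (O1) to $e$ if $z=g_n$, and (O2) if $z=u_{n,y}$. In both cases $z_x^*\in e$ for some $x\in X$, and $(z_x,o,z_x^*)\in T$.

Next suppose that $o$ does not occur, and that there is no $m$ with $m=n$ or $m\prec n$ for which $z',z''\in\Cs_m$. Since $z_x$ has level $n$ and lies in no $\Cs_k$, no permutation of $(z_x,z',z'')$ is bad. So this triple is in $T$.

Finally suppose that there is such an $m$. The triple $(z,z',z'')$ is not bad and $z\in\Cs_n$, so (b) holds. Thus $g_m\in b\cap e$. We also have $|X|\ge\kappa_m$: if $m=n$ this is because $z=g_n$, and if $m\prec n$ it is because $\lambda_n\ge\kappa_m$. By (O1) there is an $x\in X$ with $u_{m,x}\in b\cap e$. Then $(z_x,u_{m,x},u_{m,x})\in T$ by (a).
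\end{proof}
\end{lemma}

\begin{proposition}\label{prop:M}
The lattice $M$ is a complete De Morgan monoid with $\tr=\{o\}$ and an operation $\circ$ characterized by
\begin{equation}\label{eq:fusion}
a\circ b\le\neg e\quad\text{if and only if}\quad(a,b,e)\text{ is null}.
\end{equation}
\begin{proof}
By Lemma~\ref{lem:null} and symmetry, there is a largest $e$ for which $(a,b,e)$ is null. Define $a\circ b$ to be its negation. Then \eqref{eq:fusion} holds. It follows that $\circ$ is commutative, satisfies \eqref{eq:rot}, and preserves joins in each argument. The triple $(\tr,b,e)$ is null exactly when $b\le\neg e$, so $\tr$ is an identity.

Every $z\in K$ satisfies $(z,z,z^*)\in T$. For $z=o$ this holds by definition, for $z=g_n$ by (b), and for $z=u_{n,x}$ by (a). The remaining cases are covered by~\ref{par:T}. Hence if $(a,a,e)$ is null, then $a\le\neg e$. This proves $a\le a\circ a$.

It remains to prove associativity. Each element of $M$ is either a set omitting $o$, or the join of such a set with $\tr$. Since $\circ$ preserves joins and $\emptyset$ is a zero, it suffices to treat nonempty $a,b,e$ that omit $o$. The triple $(a,b,\{w\})$ is not null, so $w\in a\circ b$. Consequently $(a\circ b,e,d)$ can be null only if $d\subseteq\{o\}$, and therefore
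$$(a\circ b)\circ e\supseteq K\setminus\{o\}=\neg\tr.$$
Equality holds exactly when $a\circ b\le\neg e$, that is, when $(a,b,e)$ is null. Otherwise $(a\circ b)\circ e=K$. This description is symmetric in $a,b,e$, so $(a\circ b)\circ e=(b\circ e)\circ a=a\circ(b\circ e)$.
\end{proof}
\end{proposition}

\begin{proposition}\label{prop:realize}
There is a $\prec$-system in $M$, with index set $D$, in which every $n\in I$ is defective.
\begin{proof}
Put $c_n=\Cs_n$ and $p_{n,x}=\Ps_{n,x}$ for $n\in I$, and $c_n=p_{n,x}=\emptyset$ for $n\notin I$. If $n\notin I$, the left-hand sides of (S1)--(S5) are all empty. So let $n\in I$, and note that $m\prec n$ then implies $m\in I$.

Condition (S1) holds because $\Cs_n\cap\Ps_{n,x}=\emptyset$. By \eqref{eq:negs} and \eqref{eq:fusion}, conditions (S2) and (S3) say that
$$(\Ps_{n,x},\ \Cs_m,\ \Cs_m\setminus\{u_{m,x}\})$$
is null, for $m=n$ and for $m\prec n$ respectively. Condition (S4) says that
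$$(\Cs_n,\ \Cs_m,\ \Cs_m\setminus\{g_m\})$$
is null for $m\prec n$. Every triple of points in these products is bad, so the three conditions hold.

For (S5), let $m\prec n$. By (a) and (b), each point of level $n$ forms a member of $T$ with two points of $\Cs_m$. So $\neg(\Cs_m\circ\Cs_m)$ has no point of level $n$. Since $*$ preserves levels, $\Cs_m\circ\Cs_m$ contains every point of level $n$.

Finally, (C1) gives $g_n\in s_n(D)$, while $g_n\in\Cs_n$ and $g_n\notin\neg\Cs_n$. Thus $n$ is defective.
\end{proof}
\end{proposition}

\section{Validity in complete De Morgan monoids is not axiomatizable}\label{sec:hard}

\subsection{The theory of descent}

\begin{definition}
Take a constant $0$, a unary function symbol $S$, a unary predicate $C$, and binary predicates $P$ and $E$. Write $\bar n$ for the numeral $S^n0$. The theory $\mathcal T$ consists of the universal closures of
\begin{gather*}
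Ca\wedge Pax\to\neg Ca,\qquad Ca\circ Pax\to Pax\vee\neg Ca,\\
Eba\to(Cb\circ Pax\to Pbx\vee\neg Cb),\\
Eba\to(Cb\circ Ca\to Cb\vee\neg Cb),\qquad Eba\to(Pax\to Cb\circ Cb),
\end{gather*}
where $a,b,x$ are variables. Let $\theta_n$ be the sentence $C\bar n\wedge\exists x\,P\bar nx\to\neg C\bar n$.
\end{definition}

\begin{para}
A \emph{program} is a set $\Pi$ of universal closures of formulas $B$ or $B_1\wedge\dots\wedge B_k\to B$. Here $B$ and the $B_i$ are atomic, with terms built from variables, $0$ and $S$, and with predicates other than $C$ and $P$. Read classically, a program has a least model on $\N$. It \emph{defines} the relation $\prec$ that interprets $E$ in this model. Every primitive recursive relation is defined by a finite program: write the recursion equations of its characteristic function as clauses about graphs.
\end{para}

\begin{proposition}\label{prop:reduction}
Let the program $\Pi$ define $\prec$, with well-founded part $I$. Then $\mathcal T\cup\Pi\vDash\theta_n$ if and only if $n\notin I$. If $n\in I$, every structure in which $\mathcal T\cup\Pi$ holds and $\theta_n$ fails has at least $\aleph_{\rho(n)}$ individuals.
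\begin{proof}
Take a structure in which $\mathcal T\cup\Pi$ holds. By induction on the generation of the least model of $\Pi$, every closed atomic formula true in that model holds in the structure. So $E\bar m\bar n$ holds whenever $m\prec n$. The elements $c_n=\val{C\bar n}$ and $p_{n,d}=\val{P\bar nd}$ therefore form a $\prec$-system indexed by the domain. The sentence $\theta_n$ fails exactly when $n$ is defective. Proposition~\ref{prop:wf} now gives the ``if'' direction and the last claim.

For the other direction, take the system of Proposition~\ref{prop:realize}, and use its index set $D$ as the domain. Let $\nu:D\to\N$ be the identity on $\N\subseteq D$ and zero elsewhere. Interpret $0$ as $0$ and $S$ as $d\mapsto\nu(d)+1$, so that $\nu$ commutes with both symbols. Put
$$\val{Cd}=c_{\nu(d)},\qquad\val{Pdd'}=p_{\nu(d),d'}.$$
Give every other atomic formula the value $\tr$ if it is true of the $\nu$-images of its arguments in the least model of $\Pi$, and the value $\emptyset$ otherwise. Since $\tr\to a=a$ and $\emptyset\to a=K$, both $\Pi$ and $\mathcal T$ hold. But $\theta_n$ fails for every $n\in I$.
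\end{proof}
\end{proposition}

\begin{lemma}\label{lem:deduction}
Let $\Gamma$ be a finite set of sentences, let $\gamma$ be the conjunction of $\tr$ and its members, and let $\theta$ be a sentence. Then $\gamma\to\theta$ holds in all structures with domain $D$ if and only if $\theta$ holds in all structures with domain $D$ in which $\Gamma$ holds.
\begin{proof}
The forward direction is immediate. For the converse, take a structure over $A$ with domain $D$, and put $h=\val\gamma$. Since $h\le\tr$, we have $h\circ h=h$. Hence $a\preceq b:\Leftrightarrow h\circ a\le b$ defines a preorder that contains $\le$. It is compatible with $\circ$, and by \eqref{eq:rot} it is reversed by $\neg$. If $a_i\preceq b$ for all $i$, then $\bigvee_i a_i\preceq b$.

The quotient of $A$ by this preorder is therefore a complete De Morgan monoid, and the quotient map is a homomorphism preserving all joins and meets. Composing the predicates with this map gives a structure with domain $D$, in which formulas take the images of their old values. Every member of $\Gamma$ holds there, so $\theta$ does. This means $\tr\preceq\val\theta$, that is, $h\le\val\theta$.
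\end{proof}
\end{lemma}

\begin{theorem}\label{thm:hard}
In a suitable finite language, the set of sentences valid in all complete De Morgan monoids is $\Sigma^1_1$-hard. In particular, it is not recursively enumerable, and $\QR$ is incomplete for complete De Morgan monoids.
\begin{proof}
By Kleene's normal form theorem (see Chapter~16 of~\cite{rogers}), there is a uniformly primitive recursive family of trees $T_e\subseteq\N^{<\omega}$ for which the set of $e$ such that $T_e$ has an infinite branch is $\Sigma^1_1$-complete. Put $m\prec n$ if $n$ codes a pair $(e,\sigma)$ and $m$ codes $(e,\sigma')$, where $\sigma'\in T_e$ is an immediate extension of $\sigma$. This relation is primitive recursive, and the complement of its well-founded part $I$ is $\Sigma^1_1$-hard.

Choose a finite program $\Pi$ that defines $\prec$, and let $\gamma$ be the conjunction of $\tr$ and the members of $\mathcal T\cup\Pi$. By Proposition~\ref{prop:reduction} and Lemma~\ref{lem:deduction}, the sentence $\gamma\to\theta_n$ is valid exactly when $n\notin I$. This proves hardness. The theorems of $\QR$ are valid and recursively enumerable, so they do not exhaust the valid sentences.
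\end{proof}
\end{theorem}

\begin{para}
A recursive calculus with an $\omega$-rule has a $\Pi^1_1$ set of theorems, so no such calculus is sound and complete either. Two further properties that $\vDash_H$ has by Theorem~\ref{thm:complete} and its proof are also lost.
\end{para}

\begin{corollary}
The relation $\vDash$ is not compact. Moreover, some sentence holds in all structures with countable domain without being valid.
\begin{proof}
Let $\Pi=\{E\,\overline{n+1}\,\bar n:n\in\N\}$. The relation it defines has empty well-founded part, so $\mathcal T\cup\Pi\vDash\theta_0$. Every finite $\Pi_0\subseteq\Pi$ defines a well-founded relation, so $\mathcal T\cup\Pi_0\nvDash\theta_0$. For the second claim take $\Pi=\{E\bar1\bar0\}$, for which $\rho(0)=1$, and combine Proposition~\ref{prop:reduction} with Lemma~\ref{lem:deduction}.
\end{proof}
\end{corollary}

\subsection{Propositional quantifiers}

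\begin{para}\label{par:kocsis}
We close by showing that Theorem~\ref{thm:complete} has no analogue for quantifiers over propositions, interpreted as meets and joins over the whole algebra. Here a descending sequence of a different kind is available, due to Kocsis~\cite{kocsis}. In second-order intuitionistic propositional logic, let $\Delta X$ abbreviate $\forall Y(Y\vee(Y\to X))$, and put
$$\mathcal S=\{\forall X((\Delta X\to X)\to X)\}\cup\{\Delta X_{n+1}\to X_n:n\in\N\}.$$
He proves in Section~5 of that paper that any valuation in a complete Heyting algebra which sends all of $\mathcal S$ to the top element also sends $X_0$ to the top element.
\end{para}

\begin{proposition}
With propositional quantifiers, consequence over Heyting De Morgan monoids is not compact. Hence no finitary calculus is sound and strongly complete for it.
\begin{proof}
In a complete De Morgan monoid $A$, the operations $\circ$ and $\wedge$ agree on $A^-=\{a:a\le\tr\}$. So $A^-$ is a complete Heyting algebra with implication $\tr\wedge(a\to b)$. Let $\varphi^\bullet$ be obtained from $\varphi$ by conjoining $\tr$ to every subformula. By induction, the value of $\varphi^\bullet$ in $A$ under a valuation $v$ is the intuitionistic value of $\varphi$ in $A^-$ under $\tr\wedge v$. By~\ref{par:kocsis}, $X_0^\bullet$ is a consequence of $\mathcal S^\bullet$.

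Given $N$, take the Sugihara chain $\{-N-1,\dots,N+1\}$. Here $\tr=0$, $\neg a=-a$, and $a\circ b$ is the argument of larger absolute value, or the smaller argument in case of a tie. This is a Heyting De Morgan monoid, and $\Delta$ acts on its negative part as $a\mapsto\min(a+1,0)$. The first member of $\mathcal S$ therefore takes the value $0$. Assigning $-1-n$ to $X_n$ for $n\le N$ gives the value $0$ to $\Delta X_{n+1}\to X_n$ for all $n<N$, but not to $X_0$. So no finite subset of $\mathcal S^\bullet$ has $X_0^\bullet$ as a consequence.
\end{proof}
\end{proposition}

\end{document}
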